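\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs of optimal existence, blowup and oscillation\\
for the linear heat equation in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robinson and Rodr\'{\i}guez-Bernal proved that the Radon measures with
$\int\e^{-\eps|x|^2}\dd|u_0|<\infty$ are optimal classes of data for the heat equation, that
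non-negative solutions can blow up on the complement of any closed convex set, and that global
non-negative solutions generically oscillate without bound. We give a short, self-contained proof.
One identity between Gaussians replaces the preparatory estimates for existence, and uniqueness
needs no bound on any derivative of the solution. The convex set is realised by an explicit formula
involving the distance to it. The oscillations follow from Baire's theorem and the fact that
constants are solutions, and they occur for a dense $G_\delta$ set of data.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:heat}
u_t=\Delta u\quad\text{in }\R^d\times(0,T),\qquad u(0)=u_0,
\end{equation}
where $u_0$ is a Radon measure that may be very large at infinity. The candidate solution is
\begin{equation}\label{eq:S}
u(x,t)=S(t)u_0(x):=\int_{\R^d}K(x-y,t)\dd u_0(y),\qquad K(x,t)=(4\pi t)^{-d/2}\e^{-|x|^2/4t}.
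\end{equation}

For integrable data this function decays uniformly. For bounded data it may oscillate for ever, as
shown by Collet and Eckmann \cite{CE} and by V\'azquez and Zuazua \cite{VZ}, and its upper and
lower limits at the origin can be prescribed \cite{Tsai}. The role of Gaussian growth goes back to
Tychonoff \cite{Ty} and, for non-negative solutions, to Widder \cite{W} and Aronson \cite{A}.

Robinson and Rodr\'{\i}guez-Bernal \cite{RR} (see also \cite{RR2}) studied \eqref{eq:S} in the
spaces $\M_\eps$, $\eps>0$, of Radon measures for which
\[
\|\mu\|_\eps:=\Big(\frac{\eps}{\pi}\Big)^{d/2}\int_{\R^d}\e^{-\eps|x|^2}\dd|\mu|(x)<\infty .
\]
Their main result is divided among several statements, which we cite with the numbering of the
arXiv version. Data in $\M_\eps$ produce a smooth solution for $0<t<1/4\eps$, and for non-negative
data these classes are optimal (Theorem 3.6, Lemma 3.2 and Proposition 5.1 there). The solution is
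unique in a weighted $L^1$ class (Theorem 4.1). When a non-negative solution ceases to exist, it
keeps a finite limit on a convex set, and every closed convex set arises in this way (Theorem 5.5,
Lemma 5.6 and Proposition 5.13). Finally, for a dense set of non-negative data with global
solutions, $u(0,t)$ accumulates at every term of any given non-negative sequence (Theorems 6.3, 6.5
and 6.6).

We prove this result without using any statement from \cite{RR}. There are four simplifications.

First, multiplying $u$ by a backward heat kernel turns it into an ordinary mollification of a
\emph{finite} measure. The weighted bounds and the attainment of the data can be read off from this,
so the estimates in \cite[Lemmas 3.1 and 3.3--3.5]{RR} are not needed. The identity used,
\eqref{eq:bridge} below, is the classical formula for the density of a Brownian bridge. The same
completion of the square gives the norm estimate in \cite[Proposition 3.7]{RR}.

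Second, for uniqueness we test the equation against a cut-off heat kernel whose pole lies beyond the
time interval. Duality of this kind is classical \cite[Chapter 1]{F}. Both \cite{RR} and the later
short proof of Auscher and Hou \cite{AH}, which concerns tempered data, first establish the semigroup
identity at positive times, and we do the same. Those proofs use Green's formula on large balls and
must control $\nabla u$, by hypothesis in \cite{RR} and by Caccioppoli's inequality in \cite{AH}.
Here the test function has no singularity and no derivative falls on $u$.

Third, if $C$ is a closed convex set other than $\emptyset$ and $\R^d$, then the solution starting
from
\begin{equation}\label{eq:datum}
u_0(y)=\frac{\e^{\dist(y,C)^2/4T}}{(1+|y|)^{d+1}}
\end{equation}
blows up at time $T$ exactly outside $C$. This formula, which we have not seen elsewhere, replaces
the decomposition of $C$ into countably many half-spaces and the superposition of one datum for each.

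Fourth, by continuity in time, the oscillation theorem only requires that $\liminf u(0,t)=0$ and
$\limsup u(0,t)=\infty$. Replacing a datum by a constant outside a large ball is a small
perturbation, and it makes the solution converge to that constant. Baire's theorem then gives
existence and genericity together, in place of the recursive construction with five conditions in
\cite[Proposition 6.4]{RR}. This use of Baire's theorem is standard for universal families
\cite{GE}, and the device of altering data outside a ball comes from \cite[Theorem 6.5]{RR}.

Two points about the statements should be made. For signed solutions we assert identities involving
$S(t)$ wherever the integrals in them converge absolutely, a condition left implicit in \cite{RR}.
Also, \cite[Proposition 5.13]{RR} is stated for some non-closed convex sets as well, and in that
generality it is false (Example \ref{ex:disc}). We prove it for every set for which it is true.

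Section \ref{sec:prelim} fixes notation and lists three properties of the kernel. Sections
\ref{sec:exist} and \ref{sec:unique} deal with existence and uniqueness, Section \ref{sec:blowup}
with blowup, and Section \ref{sec:long} with the behaviour of $u(0,t)$.

\section{Radon measures and Gaussian weights}\label{sec:prelim}

A signed Radon measure $\mu$ is a difference of two mutually singular, non-negative, locally finite
Borel measures, and $|\mu|$ is their sum. We identify $f\in L^1_{\rm loc}(\R^d)$ with $f\dd x$ and
write $L^1_\eps$ for the functions in $\M_\eps$. We set $\M_0=\bigcap_{\eps>0}\M_\eps$,
$L^1_0=\bigcap_{\eps>0}L^1_\eps$, and
\[
T(\eps)=\frac1{4\eps},\qquad \eps(t)=\frac{1}{4(T(\eps)-t)}\quad\text{for }0\le t<T(\eps).
\]
Thus $\|\mu\|_\eps=\int K(y,T(\eps))\dd|\mu|(y)$. Integrals without limits are over $\R^d$. We
denote by $\G_\eps$ the set of continuous $\varphi$ with $|\varphi(x)|\le M\e^{-\gamma|x|^2}$ for
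some $M$ and some $\gamma>\eps$. It contains $C_c(\R^d)$.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[\rm(i)] For $(x,t)$ in a compact subset of $\R^d\times(0,T(\eps))$, the function $K(x-y,t)$
and each of its derivatives is bounded by a multiple of $\e^{-\eps|y|^2}$. If instead $t>T(\eps)$,
then $\e^{-\eps|y|^2}\le M_{x,t}\,K(x-y,t)$ for all $y$.
\item[\rm(ii)] $t^{d/2}K(x,t)$ is non-decreasing in $t$.
\item[\rm(iii)] If $0<t<T$ and $\theta=1-t/T$, then
\begin{equation}\label{eq:bridge}
K(x,T-t)\,K(x-y,t)=K(x-\theta y,\theta t)\,K(y,T).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For (i), compare the coefficients of $|y|^2$ in the exponents; differentiation only adds polynomial
factors. Part (ii) is clear. Part (iii) follows from $(T-t)t=\theta tT$ and
\[
\frac{|x|^2}{T-t}+\frac{|x-y|^2}{t}=\frac{|x-\theta y|^2}{\theta t}+\frac{|y|^2}{T}.\qedhere
\]
\end{proof}

Integrating \eqref{eq:bridge} in $x$ gives the usual rule $K(\cdot,s)*K(\cdot,t)=K(\cdot,s+t)$.

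\section{Data in $\M_\eps$: existence and optimality}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Let $u_0\in\M_\eps$, $T=T(\eps)$ and $u(t)=S(t)u_0$.
\begin{itemize}
\item[\rm(i)] The function $u$ is real analytic and solves the heat equation in $\R^d\times(0,T)$.
It is strictly positive if $u_0$ is non-negative and non-zero.
\item[\rm(ii)] For $0<s<t<T$ and $\varphi\in C_c(\R^d)$,
\begin{gather}
u(t)=S(t-s)u(s),\qquad \int\varphi\,u(t)=\int S(t)\varphi\dd u_0,\label{eq:dual}\\
\|u(t)\|_{\eps(t)}\le\|u_0\|_\eps,\qquad
|u(x,t)|\le (T/t)^{d/2}\,\e^{\eps(t)|x|^2}\|u_0\|_\eps.\label{eq:bounds}
\end{gather}
\item[\rm(iii)] For every $\varphi\in\G_\eps$, $\int\varphi\,u(t)\to\int\varphi\dd u_0$ as $t\to0$.
\end{itemize}
Conversely, if $\mu$ is a Radon measure and $S(t)|\mu|(x)<\infty$ at one point $(x,t)$, then
$\mu\in\M_\eta$ for all $\eta>1/4t$.
\end{theorem}

\begin{proof}
(i) Lemma \ref{lem:K}(i) allows us to differentiate under the integral in \eqref{eq:S}, so $u$ solves
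the equation. Positivity holds because $K>0$. Expanding $|x-y|^2$ gives
\begin{equation}\label{eq:laplace}
u(x,t)=K(x,t)\,L\Big(\frac{x}{2t},\frac1{4t}\Big),\qquad
L(\xi,a)=\int\e^{\xi\cdot y-a|y|^2}\dd u_0(y).
\end{equation}
On compact subsets of $\mathbb{C}^d\times\{\operatorname{Re}a>\eps\}$ the last integrand is bounded
by a multiple of $\e^{-\eps|y|^2}$. So $L$ is holomorphic there and $u$ is real analytic.

(ii) Both identities in \eqref{eq:dual} are Fubini's theorem, which applies because $S(t)|u_0|$ is
locally bounded. Next, $\nu=K(\cdot,T)u_0$ is a finite measure of total variation $\|u_0\|_\eps$, and
\eqref{eq:bridge} gives
\begin{equation}\label{eq:key}
K(x,T-t)\,u(x,t)=\int K(x-\theta y,\theta t)\dd\nu(y),\qquad\theta=1-t/T.
\end{equation}
Taking the $L^1$ norm and the supremum of the right-hand side yields \eqref{eq:bounds}.

(iii) For small $t_0>0$ the function $\psi(x,t)=\varphi(x)/K(x,T-t)$ is bounded and continuous on
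$\R^d\times[0,t_0]$. Integrate \eqref{eq:key} against it and substitute
$x=\theta y+\sqrt{\theta t}\,z$. By dominated convergence, as $t\to0$,
\[
\int\varphi\,u(t)=\iint\psi\big(\theta y+\sqrt{\theta t}\,z,\,t\big)K(z,1)\dd z\dd\nu(y)
\longrightarrow\int\psi(y,0)\dd\nu(y)=\int\varphi\dd u_0 .
\]

The converse is immediate from the second half of Lemma \ref{lem:K}(i).
\end{proof}

Bounds on derivatives follow at once, although we shall not need them. For $\kappa>1$ we have
$|D_x^\alpha K(x,t)|\le c_{\alpha,\kappa}t^{-|\alpha|/2}K(x,\kappa t)$, and hence
$\|D_x^\alpha u(t)\|_{\eps(\kappa t)}\le c_{\alpha,\kappa}t^{-|\alpha|/2}\|u_0\|_\eps$ when
$\kappa t<T$.

\section{Data in $\M_\eps$: uniqueness}\label{sec:unique}

Analyticity reduces every representation problem to small times.

\begin{lemma}\label{lem:cont}
Let $\mu\in\M_\eps$ and let $v$ be real analytic on $\R^d\times(0,T)$. Suppose that, for each
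$\varphi\in C_c(\R^d)$, $\int\varphi\,v(t)=\int\varphi\,S(t)\mu$ for all sufficiently small $t$. Then
$v(x,t)=S(t)\mu(x)$ at every point of $\R^d\times(0,T)$ where $S(t)|\mu|(x)<\infty$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)$ be such a point. By Theorem \ref{thm:exist} and its converse part, $S(t)\mu$ is real
analytic on $\R^d\times(0,t_0)$. Each function $t\mapsto\int\varphi\,(v(t)-S(t)\mu)$ is therefore
analytic on $(0,t_0)$, and it vanishes near $0$. Hence $v(t)=S(t)\mu$ for $t<t_0$. Now let
$t\uparrow t_0$ at $x=x_0$, using Lemma \ref{lem:K}(ii) and dominated convergence.
\end{proof}

Part (i) of the next theorem is proved in \cite{RR} assuming that $u$, $\nabla u$ and
$u_t=\Delta u$ belong to $L^1_{\rm loc}((0,T);L^1_\delta)$. This implies the continuity assumed
here. The solution of Theorem \ref{thm:exist} satisfies our hypothesis for every $T<T(\eps)$ and
$\delta>\eps(T)$, by \eqref{eq:bounds} and dominated convergence.

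\begin{theorem}\label{thm:unique}
Let $\delta>0$, and let $u(t)\in L^1_\delta$ for $0<t<T$.
\begin{itemize}
\item[\rm(i)] If $u\in C((0,T);L^1_\delta)$ solves the heat equation in the sense of distributions,
then
\begin{equation}\label{eq:semi}
u(t)=S(t-s)u(s)\qquad\text{whenever }0<s<t<T\text{ and }t-s<T(\delta).
\end{equation}
\end{itemize}
In the remaining parts assume only \eqref{eq:semi}. By Theorem \ref{thm:exist} we may then take $u$
to be real analytic.
\begin{itemize}
\item[\rm(ii)] For all $0<s<t<T$, $u(x,t)=S(t-s)u(s)(x)$ wherever this integral converges absolutely.
For $0<t<T$ and $\varphi\in C_c(\R^d)$,
\[
\lim_{s\to0}\int u(s)\,S(t)\varphi=\int u(t)\,\varphi ,
\]
provided that $\int|u(s)|\,S(t)|\varphi|<\infty$ for small $s$, as is always the case if
$t<T(\delta)$.
\item[\rm(iii)] For $u_0\in\M_\eps$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $u(x,t)=S(t)u_0(x)$ wherever in $\R^d\times(0,T)$ the integral converges absolutely,
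and in particular for all $t<\min(T,T(\eps))$;
\item[\rm(b)] $\int\varphi\,u(s)\to\int\varphi\dd u_0$ as $s\to0$, for every $\varphi\in\G_\eps$;
\item[\rm(c)] $\int u(s)\,S(t)\varphi\to\int S(t)\varphi\dd u_0$ as $s\to0$, for every
$\varphi\in C_c(\R^d)$ and all sufficiently small $t$.
\end{itemize}
\item[\rm(iv)] These conditions hold if $\|u(s)\|_\eps$ is bounded for small $s$ and the convergence
in {\rm(b)} holds for $\varphi\in C_c(\R^d)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $x\in\R^d$ and $\tau$ with $t<\tau<s+T(\delta)$, and put $\psi(y,r)=K(x-y,\tau-r)$. For
$s\le r\le t$ we have $\psi_r+\Delta\psi=0$ and, by Lemma \ref{lem:K}(i),
$\psi+|\nabla\psi|\le M\e^{-\delta|y|^2}$. Let $\chi_R(y)=\chi(y/R)$, where
$\chi\in C_c^\infty(\R^d)$ and $\chi(0)=1$. Testing the equation against $\chi_R\psi$ gives
\[
\Big[\int u\,\chi_R\,\psi\dd y\Big]_{r=s}^{r=t}
=\int_s^t\!\!\int u\,\big(2\nabla\chi_R\cdot\nabla\psi+\psi\,\Delta\chi_R\big)\dd y\dd r .
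\]
The right-hand side is $O(1/R)$, so letting $R\to\infty$ we obtain
\[
S(\tau-t)u(t)=S(\tau-s)u(s).
\]
Now let $\tau\downarrow t$. By Theorem \ref{thm:exist} the left-hand side tends to $u(t)$ against
$C_c(\R^d)$, and the right-hand side tends to $S(t-s)u(s)$ locally uniformly.

(ii) The first assertion is Lemma \ref{lem:cont} with $v=u(s+\cdot)$ and $\mu=u(s)$. Together with
Fubini's theorem it gives $\int u(s)\,S(t)\varphi=\int u(s+t)\,\varphi$, which tends to
$\int u(t)\,\varphi$.

(iii) Theorem \ref{thm:exist}(iii) shows that (a) implies (b). By Lemma \ref{lem:K}(i),
$S(t)\varphi\in\G_\eps$ when $\varphi\in C_c(\R^d)$ and $t<T(\eps)$, so (b) implies (c). If (c) holds,
then (ii) and \eqref{eq:dual} give $\int\varphi\,u(t)=\int\varphi\,S(t)u_0$ for small $t$, and Lemma
\ref{lem:cont} gives (a).

(iv) The measures $\e^{-\eps|x|^2}u(s)$ have bounded total variation and converge to
$\e^{-\eps|x|^2}u_0$ against $C_c(\R^d)$. They therefore converge against its uniform closure
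$C_0(\R^d)$, which contains $\e^{\eps|x|^2}\varphi$ for every $\varphi\in\G_\eps$. This is (b).
\end{proof}

\section{Global solutions and finite-time blowup}\label{sec:blowup}

By Theorem \ref{thm:exist}, each $u_0\in\M_0$ gives a global solution, and $u(t)\in L^1_0$ for $t>0$
because $\eps(t)\to0$ as $\eps\to0$. By its converse part, a non-negative measure for which
\eqref{eq:S} is finite for all $t>0$ lies in $\M_0$. We now consider $u_0\ge0$ with
\[
0<\eps_0:=\inf\{\eps>0:\ u_0\in\M_\eps\}<\infty .
\]
We call $T=1/4\eps_0$ the \emph{blowup time} and $\{x:\ S(T)u_0(x)<\infty\}$ the \emph{regular set}
of $u_0$. The image of $u_0$ under $y\mapsto y-x$ is denoted by $\tau_{-x}u_0$.

\begin{theorem}\label{thm:blowup}
For such $u_0$, the function $u(t)=S(t)u_0$ is finite everywhere for $t<T$ and infinite everywhere
for $t>T$. For every $x$,
\[
\lim_{t\uparrow T}u(x,t)=u(x,T)=\|\tau_{-x}u_0\|_{\eps_0}\in(0,\infty].
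\]
The regular set is convex, and it is an $F_\sigma$ set.
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem \ref{thm:exist}. The limit follows from Lemma
\ref{lem:K}(ii) and monotone convergence. By \eqref{eq:laplace}, $u(x,T)/K(x,T)$ is an integral of
positive, continuous, convex functions of $x$. It is therefore convex and, by Fatou's lemma, lower
semicontinuous. The regular set is the increasing union of its sublevel sets, which are closed and
convex.
\end{proof}

The last argument is the standard one for Laplace transforms; see \cite[Chapter 7]{BN}, where open
convex sets also appear as their domains. We now realise closed and open convex sets by a single
computation. The two extreme cases are taken from \cite{RR}: by \eqref{eq:laplace}, the data
$\e^{|y|^2/4T}$ and $\e^{|y|^2/4T-|y|^{3/2}}$ have blowup time $T$ and regular sets $\emptyset$ and
$\R^d$ respectively.

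\begin{theorem}\label{thm:convex}
Let $T>0$ and let $C\ne\emptyset,\R^d$ be a closed or open convex set. Put
\[
u_0(y)=w(y)\,\e^{\dist(y,C)^2/4T},\qquad
w(y)=\begin{cases}(1+|y|)^{-d-1}&\text{if $C$ is closed,}\\ 1&\text{if $C$ is open.}\end{cases}
\]
Then $u_0$ has blowup time $T$ and regular set $C$, and $S(T)u_0$ is bounded on compact subsets
of~$C$.
\end{theorem}

\begin{proof}
We have
\[
u(x,T)=(4\pi T)^{-d/2}\int\e^{q(y)/4T}w(y)\dd y,\qquad q(y)=\dist(y,C)^2-|x-y|^2 .
\]
If $x\in C$ then $q\le0$. If $B(x,\rho)\subset C$ then $\dist(y,C)^2\le(|x-y|-\rho)^2$, and so
$q(y)\le\rho^2-2\rho|x-y|$. These inequalities give the required bound on $C$ in the closed and the
open case respectively.

If $x\notin C$, separate $x$ from $C$: there are a unit vector $n$ and $a\ge0$ with
$(z-x)\cdot n\le-a$ for all $z\in C$, and we can take $a>0$ if $C$ is closed. On the half-cylinder
\[
y=x+sn+y',\qquad s>0,\quad y'\perp n,\quad|y'|\le1,
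\]
we have $q(y)\ge(s+a)^2-(s^2+1)\ge2as-1$. So along this half-cylinder the integrand grows
exponentially if $C$ is closed, and is at least $\e^{-1/4T}$ if $C$ is open. In both cases
$u(x,T)=\infty$.

Since $u(\cdot,T)$ takes both finite and infinite values, Theorem \ref{thm:exist} forces
$\eps_0=1/4T$.
\end{proof}

This completes the proof for closed convex sets. The remaining sets in
\cite[Proposition 5.13]{RR} are countable intersections of closed and open half-spaces, and the
next result decides which of them occur.

\begin{proposition}\label{prop:inter}
Let $T>0$ and $C=\bigcap_{j\ge1}C_j$, where each $C_j$ is convex and is closed or open. Then $C$ is
the regular set of some $0\le u_0\in L^1_{\rm loc}(\R^d)$ with blowup time $T$ if and only if $C$ is
an $F_\sigma$ set.
\end{proposition}

\begin{proof}
Necessity is part of Theorem \ref{thm:blowup}. For sufficiency we may assume that $C\ne\emptyset$ and
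that no $C_j$ is $\R^d$. Write $C$ as an increasing union of compact sets $E_j$. Let $f_j$ be the
datum of Theorem \ref{thm:convex} for $C_j$, multiplied by a positive constant so that
$S(T)f_j\le2^{-j}$ on $E_j$. For $u_0=\sum_jf_j$, the function $S(T)u_0=\sum_jS(T)f_j$ is finite
exactly on $C$. It follows that $u_0$ is locally integrable and, as before, has blowup time $T$.
\end{proof}

\begin{example}\label{ex:disc}
Let $\{n_j\}_{j\ge1}$ be dense in the unit circle of $\R^2$. The set
$C=\bigcap_j\{x:\ x\cdot n_j<1\}$ satisfies the hypotheses of \cite[Proposition 5.13]{RR}, but it is
not a regular set.
\end{example}

Indeed, $C$ meets the circle in the complement of $\{n_j\}$. Closed subsets of this complement are
nowhere dense in the circle. If $C$ were an $F_\sigma$ set, the circle would be meagre in itself,
contrary to Baire's theorem.

\section{Long-time behaviour at the origin}\label{sec:long}

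\subsection{Generic unbounded oscillations}

Let $X$ be the cone of non-negative functions in $L^1_0$, with the metric
$\sum_{k\ge1}2^{-k}\min(1,\|f-g\|_{1/k})$. Convergence in $X$ means convergence in every $L^1_\eps$.
The space $X$ is complete, since a Cauchy sequence converges in each $L^1_{1/k}$ and its limits agree
almost everywhere. Set
\[
\Osc=\Big\{f\in X:\ \liminf_{t\to\infty}S(t)f(0)=0,\quad\limsup_{t\to\infty}S(t)f(0)=\infty\Big\}.
\]
The oscillating data in \cite{RR} are also non-negative, so their density is meant in this cone.

\begin{theorem}\label{thm:osc}
\begin{itemize}
\item[\rm(i)] Let $f\in\Osc$. For any sequence $\alpha_k\ge0$ there are times $t_n\to\infty$ such
that every $\alpha_k$ is the limit of a subsequence of $S(t_n)f(0)$.
\item[\rm(ii)] The set $\Osc$ is a dense $G_\delta$ subset of $X$.
\item[\rm(iii)] Given $v\in X$, a compact set $E\subset\R^d$ and $T,\eta>0$, there is $u_0\in\Osc$
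with $|S(t)v-S(t)u_0|\le\eta$ on $E$ for $0\le t\le T$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By the intermediate value theorem, every $c\ge0$ is a cluster value of $S(t)f(0)$ as
$t\to\infty$. Let $(b_n)$ list each $\alpha_k$ infinitely often, and choose $t_n>n$ with
$|S(t_n)f(0)-b_n|<1/n$.

(ii) By the same observation, $\Osc$ is the intersection, over all integers $c\ge0$ and $n\ge1$, of
\[
U_{c,n}=\{f\in X:\ |S(t)f(0)-c|<1/n\ \text{ for some }t>n\}.
\]
Each $U_{c,n}$ is open, because $S(t)f(0)=\|f\|_{1/4t}$. To see that it is dense, take $f\in X$ and
put
\[
f_R=f\,\one_{\{|y|<R\}}+c\,\one_{\{|y|\ge R\}} .
\]
Then $f_R\to f$ in $X$ as $R\to\infty$. Also $f_R\in U_{c,n}$, since
\[
|S(t)f_R(0)-c|\le(4\pi t)^{-d/2}\|f_R-c\|_{L^1(\R^d)}\to0\qquad\text{as }t\to\infty.
\]
Baire's theorem gives (ii).

(iii) Fix $f\in\Osc$ and let $u_0=v\,\one_{\{|y|<R\}}+f\,\one_{\{|y|\ge R\}}$. Since $u_0-f$ is
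integrable, $u_0\in\Osc$. Take $R$ so large that $E\subset B(0,R/2)$ and $R^2\ge8dT$. The function
$K(z,t)$ increases with $t$ for $t\le|z|^2/2d$. So for $x\in E$, $|y|\ge R$ and $0<t\le T$ we have
$K(x-y,t)\le K(y/2,t)\le K(y/2,T)$, and hence
\[
|S(t)(v-u_0)(x)|\le\int_{|y|\ge R}K(y/2,T)\,|v(y)-f(y)|\dd y .
\]
This is at most $\eta$ for large $R$. At $t=0$ the two data agree on $E$.
\end{proof}

An explicit element of $\Osc$ can also be given, using sparse annuli as in \cite{CE,VZ,RR}.

\begin{example}
The function $f=\sum_{j\ge1}j\,\one_{\{2^{j^2}\le|y|<2^{j^2+1}\}}$ belongs to $\Osc$.
\end{example}

Indeed, $0\le f(y)\le|y|$, so $f\in X$. By scaling,
\[
S(\rho^2)f(0)=\sum_{j\ge1}j\,h(2^{j^2}/\rho),\qquad
h(\lambda)=\int_{\lambda\le|y|<2\lambda}K(y,1)\dd y\le M\min(\lambda,1/\lambda).
\]
For $\rho=2^{k^2}$ the sum is at least $k\,h(1)$. For $\rho=2^{k^2+k}$ it is at most
$M\sum_jj\,2^{-\max(j,k)}$, because $|j^2-k^2-k|\ge\max(j,k)$, and this bound tends to $0$ as
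$k\to\infty$.

\subsection{Prescribed values for signed solutions}

For completeness we recall the last application announced in \cite{RR}. The argument is the one
given in Proposition 6.7 there, with Theorem \ref{thm:unique} supplying uniqueness. For $\gamma$
real analytic on $[0,T)$, $T\le\infty$, consider Tychonoff's series \cite{Ty}
\[
u(x,t)=\sum_{k\ge0}\frac{\gamma^{(k)}(t)}{(2k)!}\,x_1^{2k}.
\]
On each interval $[0,T']$ with $T'<T$ we have $|\gamma^{(k)}|\le Ma^kk!$ for some $M,a>0$. Since
$(k!)^2\le(2k)!$, the series and its termwise derivatives converge locally uniformly, and
$|u(x,t)|\le M\e^{a|x|^2}$. Thus $u$ solves the heat equation on $\R^d\times[0,T)$ and
$u(0,t)=\gamma(t)$. Parts (i) and (iv) of Theorem \ref{thm:unique}, applied on $(0,T')$ with
$\delta=\eps>a$, show that $u$ is given by \eqref{eq:S} with $u_0=u(\cdot,0)\in L^1_\eps$ wherever
that integral converges absolutely.

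\begin{thebibliography}{99}

\bibitem{A} D.G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm.
Sup. Pisa 22, 607--694 (1968).

\bibitem{AH} P. Auscher, H. Hou, On representation of solutions to the heat equation,
arXiv:2310.19330 (2023).

\bibitem{BN} O. Barndorff-Nielsen, {\it Information and Exponential Families in Statistical Theory},
Wiley, 1978.

\bibitem{CE} P. Collet, J.-P. Eckmann, Space-time behaviour in problems of hydrodynamic type: a case
study, Nonlinearity 5, 1265--1302 (1992).

\bibitem{F} A. Friedman, {\it Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{GE} K.-G. Grosse-Erdmann, Universal families and hypercyclic operators, Bull. Amer. Math.
Soc. 36, 345--381 (1999).

\bibitem{RR} J.C. Robinson, A. Rodr\'{\i}guez-Bernal, Optimal existence classes and nonlinear-like
dynamics in the linear heat equation in $\R^d$, Adv. Math. 334, 488--543 (2018); arXiv:1806.05906.

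\bibitem{RR2} J.C. Robinson, A. Rodr\'{\i}guez-Bernal, The heat flow in an optimal Fr\'echet space of
unbounded initial data in $\R^d$, J. Differential Equations 269, 10277--10321 (2020).

\bibitem{Tsai} D.-H. Tsai, Prescribing oscillation behavior of solutions to the heat equation on
$\R^n$ via the initial data and its average integral, arXiv:2103.06448 (2021).

\bibitem{Ty} A. Tychonoff, Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, Mat. Sb. 42,
199--216 (1935).

\bibitem{VZ} J.L. V\'azquez, E. Zuazua, Complexity of large time behaviour of evolution equations with
bounded data, Chinese Ann. Math. Ser. B 23, 293--310 (2002).

\bibitem{W} D.V. Widder, Positive temperatures on an infinite rod, Trans. Amer. Math. Soc. 55, 85--95
(1944).

\end{thebibliography}
\end{document}
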